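# STABLE LAWS FOR PRODUCTS OF POSITIVE RANDOM MATRICES: AN ELEMENTARY PROOF

Claude

*Autonomous unpublished manuscript*

**Summary**

Let $X^{(n)}=X_n\cdots X_1$ be a product of independent identically distributed matrices with nonnegative entries and no zero row or column. Suppose that, with positive probability, one of these products has no zero entry. Under two tail conditions on $X_1$, Hennion and Hervé proved by the spectral method that the logarithms of the entries, of the norm and of the spectral radius of $X^{(n)}$ converge to a stable law after normalization. We give a short proof of their theorem, for every index $0<\alpha\le 2$. Using a few inequalities on row sums and the Efron–Stein inequality, we show that the logarithm of the norm of the product equals the sum of the logarithms of the norms of its factors, up to a deterministic shift and a negligible error.

## I. STATEMENT OF THE RESULT

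We write $S$ for the semigroup of $q\times q$ matrices with nonnegative entries and no zero row or column, and $S^\circ$ for the set of those with no zero entry. The transpose of $g=(g_{ij})\in S$ is denoted by $g^*$, and we put
$$|g|=\sum_{i,j}g_{ij},\qquad v(g)=\min_i\sum_j g_{ij},\qquad m(g)=\min_{i,j}g_{ij}.$$
A *unit vector* of $\mathbb R_+^q$ is a vector whose coordinates are nonnegative and add up to $1$.

Throughout, $(X_n)_{n\ge1}$ is a sequence of independent identically distributed (i.i.d.) random elements of $S$. We set $X^{(n)}=X_n\cdots X_1$, an empty product being the identity matrix. The standing hypothesis is the **contraction property**
$$\mathbb P\Big(\bigcup_{n\ge1}[X^{(n)}\in S^\circ]\Big)>0. \tag{$\mathcal C$}$$
Let $T=\inf\{n\ge1: X^{(n)}\in S^\circ\}$, let $\Lambda_n>0$ be the spectral radius of $X^{(n)}$, and set
$$N_k=|X_k|,\qquad V_1=v(X_1).$$

**Theorem I** (Hennion and Hervé [6]). *Suppose that $(\mathcal C)$ is satisfied. Let $0<\alpha\le2$, let $L$ be a slowly varying function, unbounded at infinity if $\alpha=2$, and let $c_+,c_-\ge0$ with $c_++c_->0$. Suppose that*

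*(i)* $\displaystyle \lim_{u\to+\infty}\frac{u^\alpha}{L(u)}\,\mathbb P[N_1>e^u]=c_+,\qquad \lim_{u\to+\infty}\frac{u^\alpha}{L(u)}\,\mathbb P[N_1\le e^{-u}]=c_-,$

*(ii)* $\displaystyle \limsup_{u\to+\infty}\frac{u^\alpha}{L(u)}\,\mathbb P[V_1\le e^{-u}]<+\infty.$

*Then one can find positive numbers $a_n\to+\infty$ and real numbers $b_n$ with the following property. For all sequences $(x_n)$ and $(y_n)$ of unit vectors of $\mathbb R_+^q$, both*
$$\frac{1_{[T\le n]}\ln\langle y_n,X^{(n)}x_n\rangle-b_n}{a_n}\qquad\text{and}\qquad\frac{\ln\Lambda_n-b_n}{a_n}$$
*converge in distribution to a stable law of index $\alpha$.*

Our proof shows that one can take for $(a_n)$ and for the limit law those of the scalar sums $\ln N_1+\dots+\ln N_n$.

The proof in [6] follows Nagaev's spectral method. It starts from a contracting metric on the simplex, taken from [5], and constructs the invariant measure of the projective chain. It then establishes a spectral gap on a space of Lipschitz functions, perturbs the transition operator, expands the dominant eigenvalue, and computes the tails of the norm cocycle under the invariant measure. Mei and Liu [8] build on these results to obtain a local limit theorem and rates of convergence. None of these steps is needed below. In return, our argument does not give those refinements, and it defines the centering $b_n$ only implicitly.

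Two ideas are borrowed from other settings.

- The comparison of $\ln|X^{(n)}|$ with $\sum_k\ln|X_k|$ is the strategy of Péneau [9], whose work is the closest to ours. He also shows that the loss of norm between two independent products has a lighter tail than a single factor. He treats invertible matrices under strong irreducibility and proximality, by means of pivotal times. His results do not contain Theorem I, where the matrices may be singular.
- Bounding the influence of one factor by two such losses, and then applying the Efron–Stein inequality, is the argument used by Mathieu and Sisto [7, §4.1] to bound variances under second moment assumptions.

What we add is a direct estimate of the loss for positive matrices, in a truncated $L^2$ norm. The truncation makes the Efron–Stein argument available without moments and handles all values of $\alpha$ at once. The only external input is the classical theory of domains of attraction for sums of i.i.d. real variables, recalled in Section IV.

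Section II shows that the row sums of a long product are not much more unbalanced than those of one factor. Section III deduces that $\sum_k\ln|X_k|-\ln|X^{(n)}|$ is concentrated. Theorem I follows in Section IV.

## II. CONTRACTIVITY

**II.1. Preliminaries.** For $g,h\in S$, set
$$w(g)=\ln\frac{|g|}{v(g)},\qquad \theta(g)=\ln\frac{|g|}{m(g)},\qquad \delta(g,h)=\ln\frac{|g|\,|h|}{|gh|}.$$
We have $\ln q\le w(g)<+\infty$, while $\theta(g)\in[0,+\infty]$ is finite exactly when $g\in S^\circ$. We call $\delta(g,h)$ the *loss* between $g$ and $h$. Inequalities of the following kind are standard for positive matrices; compare [4], [5], [6].

**Lemma II.1.** *For $g,h\in S$, we have*

*(a)* $0\le\delta(g,h)\le\min\{w(g^*),\,w(h)\}$,

*(b)* $w(gh)\le\min\{w(g)+w(h),\ \theta(g)\}$,

*(c)* $\theta(gh)\le w(g)+\theta(h)$.

*Moreover,*

*(d) the spectral radius of $g$ lies in $[m(g),|g|]$, and so does $\langle y,gx\rangle$ for all unit vectors $x,y$ of $\mathbb R_+^q$.*

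**Proof.** Let $\rho_1,\dots,\rho_q$ be the row sums of $h$. They lie in $[v(h),|h|]$ and add up to $|h|$. The $i$-th row sum of $gh$ is $\sum_k g_{ik}\rho_k$, so that
$$|g|\,v(h)\le|gh|\le|g|\,|h|,\qquad v(gh)\ge v(g)\,v(h),\qquad v(gh)\ge m(g)\,|h|.$$
This gives (b), and also (a) because $\delta(g,h)=\delta(h^*,g^*)$. Assertion (c) follows from $|gh|\le|g|\,|h|$ and $\sum_kg_{ik}h_{kj}\ge v(g)\,m(h)$.

For (d), note that $\langle y,gx\rangle$ is a convex combination of the entries of $g$. The spectral radius is at least $\frac1q\operatorname{tr}g\ge m(g)$, and it is at most $|g|$ since the sum of the absolute values of the entries is a submultiplicative norm. $\square$

By (c) and transposition, a product of elements of $S$ belongs to $S^\circ$ as soon as one of its factors does.

**II.2. A truncated norm.** For a real random variable $Z$ and $a>0$, define $\|Z\|_a\in[0,a]$ by
$$\|Z\|_a^2=\mathbb E\big[\min(|Z|,a)^2\big]=\int_0^a2u\,\mathbb P[|Z|>u]\,du. \tag{1}$$
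This quantity is nondecreasing in $|Z|$. If $Z'$ is another random variable and $E$ is an event independent of $Z$, then
$$\|Z+Z'\|_a\le\|Z\|_a+\|Z'\|_a,\qquad \|1_EZ\|_a=\mathbb P(E)^{1/2}\,\|Z\|_a. \tag{2}$$
The first relation follows from the subadditivity of $t\mapsto\min(t,a)$ on $\mathbb R_+$ and Minkowski's inequality. Markov's inequality and dominated convergence also give
$$\mathbb P[|Z|\ge a]^{1/2}\le\frac{\|Z\|_a}{a},\qquad \lim_{a\to+\infty}\frac{\|Z\|_a}{a}=0. \tag{3}$$

**II.3. Row and column sums of a long product.** No tail condition is used in this subsection. By $(\mathcal C)$, we can fix an integer $r\ge1$ and a real number $M_0>0$ such that
$$\kappa:=\mathbb P[\theta(X^{(r)})>M_0]^{1/2}<1.$$

**Proposition II.1.** *Under $(\mathcal C)$, there is a constant $K$ such that, for all $a>0$ and $n\ge0$,*
$$\|w(X^{(n)})\|_a\le K\big(1+\|w(X_1)\|_a\big).$$

**Proof.** Put $s=\sup_{n\ge0}\|w(X^{(n)})\|_a$, which is at most $a$. For $1\le n\le r$, Lemma II.1(b) and (2) give $\|w(X^{(n)})\|_a\le r\|w(X_1)\|_a$. This also holds for $n=0$, since $w(X^{(0)})=\ln q\le w(X_1)$.

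For $n>r$, write $X^{(n)}=G\,X^{(n-r)}$, where $G=X_n\cdots X_{n-r+1}$ has the law of $X^{(r)}$ and is independent of $X^{(n-r)}$. Lemma II.1(b) yields
$$w(X^{(n)})\le M_0+w(G)+1_{[\theta(G)>M_0]}\,w(X^{(n-r)}).$$
Applying (2) and taking the supremum over all $n$, we get $s\le M_0+r\|w(X_1)\|_a+\kappa s$. As $s$ is finite, the claim holds with $K=\max(M_0,r)/(1-\kappa)$. $\square$

**Corollary II.1.** *Assume $(\mathcal C)$.*

*(a) The following functions tend to $0$ as $u\to+\infty$:*
$$\eta(u)=\sup_{n\ge0}\mathbb P[w(X^{(n)})>u],\qquad \eta^*(u)=\sup_{n\ge0}\mathbb P[w(X^{(n)*})>u].$$

*(b) If $u_n\to+\infty$, then $\mathbb P[\theta(X^{(n)})>u_n]\to0$.*

**Proof.** By (3) and Proposition II.1, $\eta(u)^{1/2}\le K(1+\|w(X_1)\|_u)/u\to0$. The matrix $X^{(n)*}=X_1^*\cdots X_n^*$ has the same law as $X_n^*\cdots X_1^*$. So the sequence $(X_n^*)$ also satisfies $(\mathcal C)$, and the same argument applied to it gives $\eta^*(u)\to0$.

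To prove (b), fix $k\ge1$. For $n\ge kr$, Lemma II.1(c) applied to $X^{(n)}=(X_n\cdots X_{kr+1})X^{(kr)}$ gives
$$\mathbb P[\theta(X^{(n)})>u_n]\le\eta(u_n/2)+\mathbb P[\theta(X^{(kr)})>u_n/2].$$
The right side tends to $\mathbb P[X^{(kr)}\notin S^\circ]$. If $X^{(kr)}\notin S^\circ$, then none of its $k$ independent blocks of length $r$ is in $S^\circ$. This limit is therefore at most $\kappa^{2k}$, and $k$ is arbitrary. $\square$

## III. CONCENTRATION OF THE TOTAL LOSS

**III.1. The loss between two independent products.** Define
$$D(a)=\sup\|\delta(G,H)\|_a,$$
where the supremum is over all independent $G$ and $H$ distributed as $X^{(j)}$ and $X^{(k)}$, with $j,k\ge0$. A large loss requires both that the columns of $G$ and that the rows of $H$ be unbalanced. These events are independent, which produces the small factor $\eta^*(M)^{1/2}$ below.

**Lemma III.1.** *Under $(\mathcal C)$, for all $a>0$ and $M>0$,*
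$$D(a)\le M+K\,\eta^*(M)^{1/2}\big(1+\|w(X_1)\|_a\big).$$

**Proof.** Lemma II.1(a) gives $0\le\delta(G,H)\le M+1_{[w(G^*)>M]}\,w(H)$. Now use (2) and Proposition II.1. $\square$

**III.2. The Efron–Stein inequality.** We use the following form of this inequality [2], [10], and include its usual proof.

**Lemma III.2.** *Let $F,F_1,\dots,F_n$ be bounded measurable real functions of $(X_1,\dots,X_n)$ such that $F_k$ does not involve $X_k$. Then*
$$\operatorname{Var}F\le\sum_{k=1}^n\mathbb E[(F-F_k)^2].$$

**Proof.** Let $\mathbb E_k$ be the conditional expectation given $X_1,\dots,X_k$, with $\mathbb E_0=\mathbb E$. The operators $Q_k=\mathbb E_k-\mathbb E_{k-1}$ are orthogonal projections of $L^2$ with mutually orthogonal ranges, and $Q_kF_k=0$ by independence. Hence
$$\operatorname{Var}F=\sum_k\mathbb E[(Q_kF)^2]=\sum_k\mathbb E\big[(Q_k(F-F_k))^2\big]\le\sum_k\mathbb E[(F-F_k)^2].\qquad\square$$

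**III.3. The total loss.** Set
$$\Delta_n=\sum_{k=1}^n\ln|X_k|-\ln|X^{(n)}|.$$

**Proposition III.1.** *Assume $(\mathcal C)$, and let $(a_n)$ be a sequence of positive numbers such that*
$$\frac{\sqrt n}{a_n}\to0\qquad\text{and}\qquad R:=\sup_n\frac{\sqrt n}{a_n}\,\|w(X_1)\|_{a_n}<+\infty. \tag{$\star$}$$
*Then there are real numbers $d_n$ such that $(\Delta_n-d_n)/a_n\to0$ in probability.*

**Proof.** Fix $n$. For $1\le k\le n$, put $G_k=X_n\cdots X_{k+1}$ and
$$\Delta_{n,k}=\sum_{1\le j\le n,\ j\ne k}\ln|X_j|-\ln|G_k|-\ln|X^{(k-1)}|.$$
This variable does not involve $X_k$. By the definition of $\delta$,
$$\Delta_n-\Delta_{n,k}=\delta(G_k,X^{(k)})+\delta(X_k,X^{(k-1)}).$$
Each term on the right is a loss between independent products, so $\|\Delta_n-\Delta_{n,k}\|_{a_n}\le2D(a_n)$.

Let $\varphi(t)$ be the point of $[-a_n/2,a_n/2]$ nearest to $t$. Then $|\varphi(t)-\varphi(t')|\le\min(|t-t'|,a_n)$. The function $d\mapsto\mathbb E[\varphi(\Delta_n-d)]$ is continuous, with limits $a_n/2$ at $-\infty$ and $-a_n/2$ at $+\infty$. Let $d_n$ be one of its zeros.

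We apply Lemma III.2 to the centered variable $F=\varphi(\Delta_n-d_n)$, with $F_k=\varphi(\Delta_{n,k}-d_n)$, and obtain
$$\mathbb E[F^2]\le\sum_{k=1}^n\|\Delta_n-\Delta_{n,k}\|_{a_n}^2\le4n\,D(a_n)^2.$$
Hence, for $0<\varepsilon\le1/2$,
$$\mathbb P[\,|\Delta_n-d_n|\ge\varepsilon a_n]=\mathbb P[\,|F|\ge\varepsilon a_n]\le\frac4{\varepsilon^2}\Big(\frac{\sqrt n}{a_n}D(a_n)\Big)^2.$$
Lemma III.1 and $(\star)$ show that, for every $M>0$,
$$\limsup_n\frac{\sqrt n}{a_n}D(a_n)\le K R\,\eta^*(M)^{1/2}.$$
The right side tends to $0$ as $M\to+\infty$, by Corollary II.1(a). $\square$

## IV. PROOF OF THEOREM I

It remains to check $(\star)$ for the norming sequence of the scalar sums. Write $\xi_k=\ln N_k$ and $U(a)=\mathbb E[\xi_1^2\,1_{[|\xi_1|\le a]}]$. Hypothesis (i) is the usual condition on the two tails of $\xi_1$. In particular,
$$\mathbb P[|\xi_1|>u]\sim(c_++c_-)\,u^{-\alpha}L(u)\qquad(u\to+\infty). \tag{4}$$
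We use the following classical result; see Feller [3, §XVII.5].

**The scalar limit theorem.** *Under (i), one has $a^2\,\mathbb P[|\xi_1|>a]/U(a)\to(2-\alpha)/\alpha$ as $a\to+\infty$. Furthermore, there are positive numbers $a_n\to+\infty$ with $nU(a_n)/a_n^2\to1$, and real numbers $\beta_n$, such that $(\xi_1+\dots+\xi_n-\beta_n)/a_n$ converges in distribution to a nondegenerate stable law $\sigma$ of index $\alpha$.*

For $\alpha=2$, the first assertion is the criterion for attraction to the normal law. It follows from (4) by Karamata's relation $L(a)=o\big(\int^aL(u)\,du/u\big)$, see [1, Proposition 1.5.9a].

From now on, $a_n$, $\beta_n$ and $\sigma$ are those of this theorem.

**Proposition IV.1.** *Under (i) and (ii), the sequence $(a_n)$ satisfies $(\star)$.*

**Proof.** Since $\|\xi_1\|_a^2=U(a)+a^2\,\mathbb P[|\xi_1|>a]$, we have
$$\frac n{a_n^2}\,\|\xi_1\|_{a_n}^2\longrightarrow\frac2\alpha. \tag{5}$$
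By (4), the function $u^2\,\mathbb P[|\xi_1|>u]$ is unbounded; for $\alpha=2$, this is where the assumption on $L$ is used. Thus $\mathbb E[\xi_1^2]=+\infty$, so $\|\xi_1\|_{a_n}\to+\infty$, and (5) gives $n/a_n^2\to0$.

Next put $\zeta=\max(-\ln V_1,0)$. There is a constant $C>0$ such that
$$\mathbb P[\zeta>u]\le C^2\,\mathbb P[|\xi_1|>u]\qquad\text{for all }u>0.$$
Indeed, this holds for large $u$ by (ii) and (4), and $\mathbb P[|\xi_1|>u]$ stays away from $0$ on bounded intervals. Formula (1) then gives $\|\zeta\|_a\le C\|\xi_1\|_a$. Since $0\le w(X_1)=\xi_1-\ln V_1\le|\xi_1|+\zeta$, we get $\|w(X_1)\|_a\le(1+C)\|\xi_1\|_a$ for all $a>0$. By (5), $R<+\infty$. $\square$

**Proof of Theorem I.** By Proposition IV.1, we may take $(d_n)$ as in Proposition III.1. Set $b_n=\beta_n-d_n$. Then
$$\frac{\ln|X^{(n)}|-b_n}{a_n}=\frac{\xi_1+\dots+\xi_n-\beta_n}{a_n}-\frac{\Delta_n-d_n}{a_n} \tag{6}$$
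converges in distribution to $\sigma$.

Let $\varepsilon>0$. By Corollary II.1(b), the probability of the event $[\theta(X^{(n)})\le\varepsilon a_n]$ tends to $1$. On this event we have $X^{(n)}\in S^\circ$, hence $T\le n$. By Lemma II.1(d), both $1_{[T\le n]}\ln\langle y_n,X^{(n)}x_n\rangle$ and $\ln\Lambda_n$ then belong to
$$\big[\ln|X^{(n)}|-\varepsilon a_n,\ \ln|X^{(n)}|\big],$$
whatever the unit vectors $x_n$ and $y_n$. Each of the two sequences in Theorem I therefore differs from (6) by a term tending to $0$ in probability, and so converges in distribution to $\sigma$. $\square$
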